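\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\inst}{\mathcal{I}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\pw}{\mathsf{pw}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\pred}[1]{\mathtt{#1}}
\newcommand{\shuf}{\mathbin{{+}\hspace{-0.5ex}{+}}}
\newcommand{\Ent}{\textsc{Entailment}(\fF,\fQ)}
\newcommand{\defend}{\hfill$\Diamond$}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}

\title[Querying via Regular Countermodels]{Decidability of Querying via Regular Countermodels, without Rabin's Theorem}
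\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feller, Lyon, Ostropolski-Nalewaja, and Rudolph showed that countermodels of finite width make query entailment decidable. Their result consists of a short generic criterion and its instantiation with partitionwidth, which rests on Rabin's Tree Theorem and on Blumensath's interpretation of structures in trees. We reprove the criterion in full, by essentially the original argument, and give an elementary proof of the instantiation they apply, namely to homomorphism-closed queries expressible in both universal and monadic second-order logic. Such queries only need quantification over finite sets. Three short lemmas then show that a countermodel of finite partitionwidth can be replaced by one described by a finite graph, and that such a graph can be checked by iteration. We use no automata, games, or interpretations in trees. The only result assumed is the completeness of first-order logic.
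\end{abstract}

\maketitle

\section{Introduction}

Many reasoning tasks in databases and knowledge representation ask whether a query holds in all models of a theory. For a class $\fF$ of first-order (FO) sentences and a class $\fQ$ of universal second-order ($\forall$SO) sentences, the task reads as follows.

\medskip
\centerline{\framebox{\parbox{0.7\columnwidth}{
\textbf{Problem:} $\Ent$\\
\textbf{Input:} a theory $\Phi\in\fF$ and a query $\Psi\in\fQ$.\\
\textbf{Question:} Does $\Phi\models\Psi$ hold?}}}
\medskip

\noindent
Positive answers are certified by first-order proofs, so the difficulty lies in certifying negative ones.

\begin{example}
A finite countermodel is such a certificate: it can be written down and checked. But finite countermodels may be missing even for conjunctive queries and rulesets with universal models of finite treewidth~\cite{OT26}. We will therefore write down and check finite \emph{descriptions} of infinite countermodels.
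\end{example}

Extending earlier work on treewidth~\cite{Cou89,BLMS11} and cliquewidth~\cite{FLOR23}, Feller et al.~\cite{FLOR25} obtain decidability in two steps. Their core result, Theorem~4.5, is a criterion for arbitrary width measures. Its proof is short because it assumes \emph{friendliness}: the sentences having a model of bounded width can be enumerated. Their Theorem~6.17 discharges this assumption for partitionwidth and monadic second-order logic (MSO). It does so by interpreting instances in labelled trees~\cite{Blu06} and invoking Rabin's Tree Theorem~\cite{Rab69}. Together, the two steps yield decidability for the homomorphism-closed queries expressible in both $\forall$SO and MSO, which they call HUSOMSOQs. We know of no earlier proof of this result that avoids automata on infinite trees. Our proof proceeds as follows:

\begin{itemize}
\item In Section~\ref{sec:generic}, we prove the generic criterion at full strength (Theorem~\ref{thm:generic}).
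\item In Section~\ref{sec:hom}, we observe that every HUSOMSOQ is expressible in \emph{weak} MSO (WMSO), where set variables range over finite sets.
\item Section~\ref{sec:pw} shows from first principles that partitionwidth is WMSO-friendly.
\item In Section~\ref{sec:app}, we deduce decidability of HUSOMSOQ entailment (Theorem~\ref{thm:main}), in particular for finite-partitionwidth sets of existential rules.
\end{itemize}

The simplification has two limits. First, we claim none for the generic criterion taken alone: our proof only condenses the published one. The gain is in the complete argument for Theorem~\ref{thm:main}, where Lemmas~\ref{lem:comp}, \ref{lem:eval}, and~\ref{lem:fold} replace both Blumensath's interpretation and Rabin's theorem. Second, we do not recover friendliness for full MSO. None of the applications of partitionwidth in~\cite{FLOR25} needs it; see also Remark~\ref{rem:scope}.

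Our tools have a long history. Lemma~\ref{lem:witness} and its compactness proof come from~\cite[Lemma~B.1]{FLOR25}. Composing types goes back to Feferman and Vaught~\cite{FV59}, L\"auchli~\cite{Lau68}, and Shelah~\cite{She75}. That WMSO on trees needs less machinery than MSO is known from Rabin~\cite{Rab70} and from Muller, Saoudi, and Schupp~\cite{MSS86}. Their route would still require an interpretation, a translation into automata, and an emptiness test. Lemma~\ref{lem:eval} is a simple relative of the level-by-level evaluation of WMSO on finitely described trees by Salvati and Walukiewicz~\cite{SW17} and, without automata, by Parys and Toru\'nczyk~\cite{PT16}. Cutting a tree and looping back, as in Lemma~\ref{lem:fold}, was used for automata by Hossley and Rackoff~\cite{HR72}. What we add is the observation that the weak logic suffices for querying, and the direct argument on assembly expressions.

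\section{Preliminaries}

\noindent\textbf{Instances.}
An \emph{instance} is a countable, possibly empty, relational structure over a finite signature $\Sigma$. In~\cite{FLOR25}, constants denote distinct elements and may be uninterpreted. We represent a constant $\pred c$ by a unary predicate $\pred{P_c}\in\Sigma$, reading an atom $\alpha(\pred c)$ as $\exists x.(\pred{P_c}(x)\wedge\alpha(x))$. Accordingly, instances must satisfy the universal FO sentence $\Upsilon$ stating that the $\pred{P_c}$ are pairwise disjoint and have at most one element each. Entailment and equivalence refer to instances. We write $\inst|X$ for the subinstance of $\inst$ induced by a set $X$ of elements.

\medskip\noindent\textbf{Homomorphisms.}
A \emph{homomorphism} is a map preserving all predicates. A sentence is \emph{homomorphism-closed} if its truth is preserved along homomorphisms. A set of models of $\Phi$ is \emph{finitely universal} if, for each $\mathcal J\models\Phi$, it has a member all of whose finite subinstances map homomorphically into $\mathcal J$.

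\medskip\noindent\textbf{Fragments and proofs.}
A \emph{fragment} is a class of sentences. It is \emph{effectively $\fL$-expressible} if a computable function maps each of its members to an equivalent sentence of $\fL$. We rely on one external result, which includes compactness.

\begin{fact}[completeness~\cite{God30}]\label{fact:goedel}
There is a calculus with finite, mechanically checkable proofs in which an FO sentence is provable from a countable set $T$ of FO sentences iff it holds in all countable models of $T$.\footnote{Empty domains are accommodated by relativizing to a domain predicate.}
\end{fact}

\section{Decidability via a Single Search}\label{sec:generic}

We recall the notions in which the criterion of~\cite{FLOR25} is phrased.

\begin{definition}[width, friendliness, controllability]
A \emph{width measure} $\w$ assigns to each instance a value in $\mathbb N\cup\{\infty\}$; instances with a finite value are \emph{$\w$-finite}. The measure is \emph{$\fL$-friendly} if some algorithm, on input $n$, lists exactly the sentences of $\fL$ with a model of width at most $n$. We call $\fF$ \emph{$\w$-controllable for $\fQ$} if every satisfiable sentence $\Phi\wedge\neg\Psi$ with $\Phi\in\fF$ and $\Psi\in\fQ$ has a $\w$-finite model.\defend
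\end{definition}

\begin{theorem}[{\cite[Theorem~4.5]{FLOR25}}]\label{thm:generic}
Let the FO fragment $\fF$ be $\w$-controllable for the $\forall$SO fragment $\fQ$. Suppose that, for some fragment $\fL$, the measure $\w$ is $\fL$-friendly and $\{\Phi\wedge\neg\Psi\mid\Phi\in\fF,\Psi\in\fQ\}$ is effectively $\fL$-expressible. Then $\Ent$ is decidable.
\end{theorem}

\begin{proof}
Write $\Psi=\forall\Sigma'.\Psi^*$ with $\Psi^*$ in FO and $\Sigma'$ fresh, and compute $\Xi\in\fL$ equivalent to $\Phi\wedge\neg\Psi$. Search for a number $N$ meeting one of two decidable conditions:
\begin{itemize}
\item[(yes)] $N$ encodes a proof of $\Psi^*$ from $\Upsilon\wedge\Phi$;
\item[(no)] on some input $n\le N$, the friendliness algorithm lists $\Xi$ within $N$ steps.
\end{itemize}
As $\Sigma'$ is fresh, (yes) is met by some $N$ iff $\Phi\models\Psi$. Condition (no) is met by some $N$ iff $\Xi$ has a $\w$-finite model, which by controllability means $\Phi\not\models\Psi$. So the search stops with the right answer.
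\end{proof}

\section{Weak Expressibility via Finite Witnesses}\label{sec:hom}

We will apply Theorem~\ref{thm:generic} with $\fL=\mathrm{WMSO}$. This is possible because a homomorphism-closed $\forall$SO query that holds at all already holds in a finite part of the instance.

\begin{lemma}[finite witnesses]\label{lem:witness}
Let $\Psi$ be a homomorphism-closed $\forall$SO sentence. Then $\inst\models\Psi$ iff $\inst|X\models\Psi$ for some finite $X$.
\end{lemma}

\begin{proof}
The ``if'' part holds since inclusions are homomorphisms. Conversely, let $\inst\models\Psi=\forall\Sigma'.\Psi^*$, where we may assume that $\inst$ is nonempty. Name its elements by fresh ordinary FO constants, and let $\Delta$ be the set of atomic sentences true in $\inst$. Each countable model of $\Delta\cup\{\Upsilon\}$ receives a homomorphism from $\inst$, so it satisfies $\Psi^*$ under every interpretation of $\Sigma'$. By Fact~\ref{fact:goedel}, $\Psi^*$ follows from $\Delta_0\cup\{\Upsilon\}$ for a finite $\Delta_0\subseteq\Delta$. Let $X$ be a nonempty finite set containing the elements named in $\Delta_0$. However $\Sigma'$ and the remaining names are interpreted, $\inst|X$ satisfies $\Delta_0\cup\{\Upsilon\}$ and hence $\Psi^*$.
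\end{proof}

\begin{corollary}\label{cor:weak}
If, in addition, $\Psi$ has the same finite models as an MSO sentence $\Theta$, then $\Psi$ is equivalent to the WMSO sentence $\exists X.\Theta^X$, where $\Theta^X$ restricts all quantifiers of $\Theta$ to elements and subsets of $X$.
\end{corollary}

\begin{proof}
All subsets of a finite set $X$ are finite, so $\Theta^X$ expresses $\inst|X\models\Theta$ under the weak semantics too. Now apply Lemma~\ref{lem:witness}.
\end{proof}

\section{Partitionwidth: Definition and Friendliness}\label{sec:pw}

An instance of finite partitionwidth is the value of a possibly infinite expression. We show that an expression whose value satisfies a given WMSO sentence can be folded into a finite graph with the same property, and that this property of finite graphs is decidable.

\subsection{Assembly Expressions}

For an $r$-tuple $\vec a$ and $\emptyset\ne I\subsetneq\{1,\dots,r\}$, let $\vec a_I$ and $\vec a_{\bar I}$ be the subtuples at the positions inside and outside $I$. For sets $A,B$ of tuples of the appropriate lengths, put $A\shuf_I B=\{\vec a\mid \vec a_I\in A,\ \vec a_{\bar I}\in B\}$.

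\begin{definition}[expressions and their values]
Let $\Gamma$ be a finite set of predicates of positive arity.\footnote{The instructions of~\cite{FLOR25} never create nullary atoms, so nullary predicates can be replaced by \emph{false} throughout this section.} A \emph{leaf symbol} is a subset of $\Gamma$. An \emph{operation} is a set of \emph{instructions} of the forms
\[
\pred R\leftarrow\pred S^i\quad(i\in\{0,1\})\qquad\text{and}\qquad \pred R\leftarrow\pred S\shuf_I\pred T,
\]
with $\pred R,\pred S,\pred T\in\Gamma$ of matching arities. An \emph{expression} is a finite or infinite rooted tree in which each node either is a leaf carrying a leaf symbol, or carries an operation and has two ordered children.

The \emph{value} of an expression $E$ is the following $\Gamma$-structure on the set of its leaves. If $E$ is a single leaf $e$, then $\pred R^E$ is $\{(e,\dots,e)\}$ when $\pred R$ belongs to the symbol of $e$, and is empty otherwise. If $E=f(E_0,E_1)$, then
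\begin{equation}\label{eq:value}
\pred R^E=\bigcup_{(\pred R\leftarrow\pred S^i)\in f}\pred S^{E_i}\ \cup\bigcup_{(\pred R\leftarrow\pred S\shuf_I\pred T)\in f}\pred S^{E_0}\shuf_I\pred T^{E_1}.
\end{equation}
Even for infinite $E$, this determines the membership of each tuple, by induction on the largest depth of its entries.\defend
\end{definition}

\begin{example}
Let $\pred F$ be unary, let $\pred S$ be binary, and let
\[
f=\{\pred F\leftarrow\pred F^0,\ \ \pred S\leftarrow\pred S^1,\ \ \pred S\leftarrow\pred F\shuf_{\{1\}}\pred F\}.
\]
The infinite expression satisfying $E=f(\{\pred F\},E)$ has the value $\mathbb N$, with $\pred F=\{0\}$ and $\pred S$ the successor relation.
\end{example}

\begin{definition}[partitionwidth]
Let $\Gamma=\Sigma\uplus\mathbb L$, where the members of $\mathbb L$ are called \emph{colors}. Let $O$ consist of those distinguished colors $o_1,\dots,o_{\mathsf{ar}(\Sigma)}$ that lie in $\mathbb L$, where $o_k$ has arity $k$ and $\mathsf{ar}(\Sigma)$ is the largest arity in $\Sigma$. The \emph{admissible} leaf symbols are $O$ and the sets $O\cup\{\pred{P_c}\}$. An \emph{admissible} operation is obtained in two steps:
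\begin{itemize}
\item choose instructions with only colors on the right and no $\pred{P_c}$ on the left, never assigning the same right-hand side to two different colors;
\item for all $\pred R\in\Gamma$ and $i\in\{0,1\}$, add $\pred R\leftarrow\pred R^i$ unless $\pred R^i$ was assigned to a color.
\end{itemize}
The \emph{partitionwidth} $\pw(\inst)$ is the least $|\mathbb L|$ such that $\inst$ is isomorphic to the $\Sigma$-reduct of the value of an expression with admissible symbols, or $\infty$ if there is none.\defend
\end{definition}

This is the definition in~\cite[Section~6.1]{FLOR25}, in different notation. The admissible leaf symbols are the commands $\pred{New}_*$ and $\pred{New_c}$ used there. The first step chooses a compatible set of update instructions, and the second retains old atoms and unchanged colors. Deleting all nodes below pseudoleaves turns the well-decorated trees into exactly those admissible expressions whose values satisfy $\Upsilon$. We only use that admissibility is a decidable property of individual symbols.

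\subsection{Composing Types}

Fix a WMSO sentence $\Xi$ over $\Gamma$. Represent elements by singletons, that is, by sets with exactly one proper subset. Then $\Xi$ effectively takes the form $Q_1X_1\cdots Q_qX_q.\,\xi$, where $q\geq1$, the $Q_j$ are quantifiers over finite sets, and $\xi$ is a Boolean combination of \emph{set atoms}
\[
X_j\not\subseteq X_k\qquad\text{and}\qquad\pred R(Z_1,\dots,Z_r)\quad(\pred R\in\Gamma,\ Z_1,\dots,Z_r\in\{X_1,\dots,X_q\}).
\]
The latter means that $\pred R$ meets $Z_1\times\dots\times Z_r$.

\begin{definition}[types]
Let $E$ be an expression and $\vec X$ an $m$-tuple of finite sets of its leaves, where $0\le m\le q$. For $m=q$, let $\tp_q(E,\vec X)$ be the set of set atoms that $\vec X$ satisfies in the value of $E$. For $m<q$, let
\[
\tp_m(E,\vec X)=\{\tp_{m+1}(E,\vec X,Y)\mid Y\text{ is a finite set of leaves of }E\}.
\]
Thus $\tp_m$ takes values in a finite set $\mathbb T_m$, where $\mathbb T_q$ consists of all sets of set atoms and $\mathbb T_m=2^{\mathbb T_{m+1}}$.\defend
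\end{definition}

From $\tp_0(E)$ one reads off whether the value of $E$ satisfies $\Xi$. Indeed, it does so iff
\[
Q_1\alpha_1\in\tp_0(E)\ \ Q_2\alpha_2\in\alpha_1\ \cdots\ Q_q\alpha_q\in\alpha_{q-1}:\quad\alpha_q\text{ makes }\xi\text{ true}.
\]

\begin{lemma}[composition]\label{lem:comp}
For each operation $f$ and each $m\le q$, one can compute a map $f_m\colon\mathbb T_m^2\to\mathbb T_m$, monotone under inclusion, such that
\[
\tp_m\big(f(E_0,E_1),\vec X\big)=f_m\big(\tp_m(E_0,\vec X^0),\ \tp_m(E_1,\vec X^1)\big),
\]
where $\vec X^i$ restricts the sets in $\vec X$ to the leaves of $E_i$.
\end{lemma}

\begin{proof}
Let $m=q$. The atom $X_j\not\subseteq X_k$ holds iff it holds in $E_0$ or in $E_1$. By~\eqref{eq:value}, $\pred R(\vec Z)$ holds iff $f$ contains some $\pred R\leftarrow\pred S^i$ with $\pred S(\vec Z)$ true in $E_i$, or some $\pred R\leftarrow\pred S\shuf_I\pred T$ with $\pred S(\vec Z_I)$ true in $E_0$ and $\pred T(\vec Z_{\bar I})$ true in $E_1$. This defines $f_q$.

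For $m<q$, choosing $Y$ amounts to choosing its two parts $Y^0$ and $Y^1$ independently. By downward induction, we can therefore take
\[
f_m(A,B)=\{f_{m+1}(\alpha,\beta)\mid\alpha\in A,\ \beta\in B\}.\qedhere
\]
\end{proof}

\subsection{Evaluating Finite Graphs}

An \emph{assembly graph} is a rooted directed graph in which each vertex $v$ either carries a leaf symbol and has no successors, or carries an operation and has two successors $v0,v1$, which may coincide. Unfolding the graph from $v$ gives an expression $E_v$. The \emph{value} of the graph is that of its unfolding from the root. Every expression is itself an assembly graph. Reducts of values of finite assembly graphs are called \emph{regular}.

For a vertex $v$, let $\tau_m(v)=\tp_m(E_v,\emptyset,\dots,\emptyset)$. Empty sets satisfy no set atom, so $\tau_q(v)=\emptyset$. For $m<q$, we approximate $\tau_m(v)$ by
\[
\tau^d_m(v)=\{\tp_{m+1}(E_v,\emptyset,\dots,\emptyset,Y)\mid Y\text{ is a set of leaves of depth}<d\text{ in }E_v\}.
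\]
A finite set of leaves has bounded depth. This is where the weak semantics is needed, and it gives
\begin{equation}\label{eq:limit}
\{\tau_{m+1}(v)\}=\tau^0_m(v)\subseteq\tau^1_m(v)\subseteq\cdots,\qquad\tau_m(v)=\bigcup_{d}\tau^d_m(v).
\end{equation}
If $v$ carries an operation $f$, then Lemma~\ref{lem:comp} and the formula for $f_m$ yield
\begin{align}
\tau^{d+1}_m(v)&=f_m\big(\tau^d_m(v0),\tau^d_m(v1)\big),\label{eq:step}\\
\tau_m(v)&=f_m\big(\tau_m(v0),\tau_m(v1)\big).\label{eq:fix}
\end{align}
If $v$ is a leaf, then $\tau^{d+1}_m(v)=\tau_m(v)$ is a type of a one-element structure and can be computed from the leaf symbol.

\begin{lemma}[evaluation]\label{lem:eval}
Given $\Xi$ and a finite assembly graph, one can decide whether the value of the graph satisfies $\Xi$.
\end{lemma}

\begin{proof}
We compute $\tau_q,\tau_{q-1},\dots,\tau_0$ at all vertices. Knowing $\tau_{m+1}$, we know $\tau^0_m$, and we apply~\eqref{eq:step} and the rule for leaves until no vertex changes. This happens because finitely many subsets of $\mathbb T_{m+1}$ cannot grow forever. No later round changes anything, so the result is $\tau_m$ by~\eqref{eq:limit}. Finally, $\tau_0$ at the root gives the answer.
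\end{proof}

\subsection{Folding Infinite Expressions}

Call $(\tau_0(v),\dots,\tau_q(v))$ the \emph{profile} of $v$. We make an expression finite by redirecting edges to earlier nodes with the same profile. This must not be done too early.

\begin{example}
Let $\Xi$ be $\exists x.\pred A(x)$, and take an expression built from plain disjoint unions whose only $\pred A$-leaf lies very deep. Two ancestors of that leaf share a profile, but looping back from the lower one to the upper one loses the leaf. We avoid this by cutting only after all required witnesses have appeared.
\end{example}

\begin{lemma}[folding]\label{lem:fold}
If the value of an expression $E$ satisfies $\Xi$, then so does the value of some finite assembly graph using only symbols from $E$.
\end{lemma}

\begin{proof}
There are finitely many profiles. Choose a finite set $K$ of nodes that represents every profile occurring in $E$. By~\eqref{eq:limit}, there is a $d$ with $\tau^d_m(u)=\tau_m(u)$ for all $u\in K$ and $m<q$. Let $h=d+\max_{u\in K}\mathsf{depth}(u)$. The graph $G$ consists of the nodes of depth at most $h$, with their symbols and edges, except that each edge to a node of depth $h+1$ is redirected to a member of $K$ with the same profile as that node. The root is unchanged.

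Keep the notation $\tau_m,\tau^e_m$ for $E$, and write $\sigma_m,\sigma^e_m$ for the corresponding sets in $G$. We show by downward induction on $m$ that $\sigma_m(v)=\tau_m(v)$ for all vertices $v$ of $G$. The case $m=0$, at the root, proves the lemma. For $m=q$ both sides are empty. So let $m<q$ and assume the claim for $m+1$. Then $\sigma^0_m=\tau^0_m$ on $G$. At leaves, all the sets in question agree, as they depend only on the symbol.

\smallskip\noindent
\emph{(i) No types are gained.} We have $\sigma^e_m(v)\subseteq\tau_m(v)$ for all $v$, by induction on $e$. This is clear for $e=0$. If $v$ carries $f$ and has successors $v',v''$ in $G$, then
\[
\sigma^{e+1}_m(v)=f_m\big(\sigma^e_m(v'),\sigma^e_m(v'')\big)\subseteq f_m\big(\tau_m(v'),\tau_m(v'')\big)=\tau_m(v).
\]
The last equality holds by~\eqref{eq:fix}, because $v'$ and $v''$ have the profiles of the children of $v$ in $E$. Hence $\sigma_m(v)\subseteq\tau_m(v)$.

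\smallskip\noindent
\emph{(ii) No types are lost on $K$.} Edges leaving nodes of depth less than $h$ are unchanged. So~\eqref{eq:step} and induction on $e$ give $\sigma^e_m(v)=\tau^e_m(v)$ whenever $\mathsf{depth}(v)+e\le h$. For $u\in K$ we obtain
\[
\tau_m(u)=\tau^d_m(u)=\sigma^d_m(u)\subseteq\sigma_m(u).
\]
Together with (i), this proves the claim on $K$.

\smallskip\noindent
\emph{(iii) The other vertices follow.} Suppose the claim fails, and take a deepest vertex $v$ at which it does. Then $v$ is not a leaf. Its successors in $G$ are deeper than $v$ or belong to $K$, so the claim holds for them. As they have the profiles of the children of $v$ in $E$, applying~\eqref{eq:fix} in $G$ and in $E$ gives $\sigma_m(v)=\tau_m(v)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:friendly}
Partitionwidth is WMSO-friendly. Moreover, every WMSO sentence with a model of partitionwidth at most $n$ has a regular such model.
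\end{theorem}

\begin{proof}
On input $n$, run through all finite signatures $\Sigma$, all WMSO sentences $\Xi$ over $\Sigma$, all sets of at most $n$ colors, and all finite assembly graphs with admissible symbols. List $\Xi$ whenever the value of the graph satisfies $\Upsilon\wedge\Xi$, which is decidable by Lemma~\ref{lem:eval}. Each listed sentence has a regular model of partitionwidth at most $n$. Conversely, if $\Xi$ has any model of partitionwidth at most $n$, then Lemma~\ref{lem:fold}, applied to $\Upsilon\wedge\Xi$, shows that $\Xi$ is listed.
\end{proof}

\section{Application to Querying and Existential Rules}\label{sec:app}

We can now assemble the decidability result. Its hypothesis on $\fQ$ holds for HUSOMSOQs, supplied as in~\cite{FLOR25} with an effective translation into MSO. We need that translation to be correct only on finite instances.

\begin{theorem}\label{thm:main}
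Let $\fQ$ be a fragment of homomorphism-closed $\forall$SO sentences, from each of which one can compute an MSO sentence with the same finite models. Let $\fF$ be an FO fragment. Then $\Ent$ is decidable in each of the following cases:
\begin{enumerate}
\item $\fF$ is $\pw$-controllable for $\fQ$;
\item every $\Phi\in\fF$ has a finitely universal set of $\pw$-finite models.
\end{enumerate}
In both cases, every non-entailment has a regular countermodel.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:weak}, the sentences $\Phi\wedge\neg\Psi$ are effectively WMSO-expressible. So case~(1) follows from Theorems~\ref{thm:generic} and~\ref{thm:friendly}.

Case~(2) reduces to~(1). Given $\mathcal J\models\Phi\wedge\neg\Psi$, take a $\pw$-finite $\inst\models\Phi$ whose finite subinstances all map into $\mathcal J$. None of them satisfies $\Psi$, since $\mathcal J$ does not. Hence $\inst\not\models\Psi$ by Lemma~\ref{lem:witness}.
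\end{proof}

An \emph{existential rule} is a sentence $\forall\vec x\vec y.(\varphi(\vec x,\vec y)\to\exists\vec z.\psi(\vec y,\vec z))$, where $\varphi$ and $\psi$ are conjunctions of atoms. A \emph{database} is a finite set of ground atoms. A finite ruleset $\mathcal R$ is a \emph{finite-partitionwidth set} if, for each database $\mathcal D$, some $\pw$-finite model of $\mathcal D\cup\mathcal R$ maps homomorphically into every model of $\mathcal D\cup\mathcal R$. That model alone forms a finitely universal set, so case~(2) applies.

\begin{corollary}
A single algorithm decides $\mathcal D\cup\mathcal R\models\Psi$ for all databases $\mathcal D$, all finite-partitionwidth sets $\mathcal R$, and all HUSOMSOQs $\Psi$ given in both their $\forall$SO and their MSO form.
\end{corollary}

\begin{remark}\label{rem:scope}
With friendliness for full MSO, the results of~\cite{FLOR25} cover every $\pw$-controllable case in which the conjunctions $\Phi\wedge\neg\Psi$ are effectively MSO-expressible. Our argument does not reach that statement. It implies that the halting problem is not many-one reducible to the MSO theory of the infinite binary tree, and we know no proof of this that avoids Rabin's theorem.

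To see the implication, let $\Phi$ say that two binary predicates are injective total functions with disjoint ranges, and that exactly one element lies in neither range. In every model, the part reachable from that element is an MSO-definable copy of the binary tree. For a Turing machine $M$, the usual encoding of computations gives a $\forall$SO sentence $\Psi_M$ that holds in an infinite instance iff $M$ halts. Suppose one could compute MSO sentences $\Xi_M$ that hold in the binary tree iff $M$ halts. Then $\Phi\wedge\neg\Psi_M$ would be equivalent to the conjunction of $\Phi$ with $\neg\Xi_M$ relativized to that copy. Whenever this sentence is satisfiable, the binary tree is a $\pw$-finite model of it. So the statement above would decide whether $M$ halts.
\end{remark}

\section{Conclusion}

Decidability of HUSOMSOQ entailment via finite partitionwidth can be proved in the same way as decidability via finite models: one searches for either a proof or a finite object that can be checked. Here the finite object is an assembly graph. It exists by Lemma~\ref{lem:fold} and is checked by Lemma~\ref{lem:eval}, and both lemmas rest on the fact that a finite set of leaves has bounded depth.

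We have not revisited the structural results of~\cite{FLOR25} that place particular formalisms within the scope of Theorem~\ref{thm:main}, such as the closure of finite partitionwidth under definable extensions. They use Blumensath's characterization by tree-interpretability, and it would be interesting to derive them directly from Lemma~\ref{lem:comp}.

\end{document}
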